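# Stable Bounces and Spatial Topology in $f(\mathcal G,\mathcal T^2)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which closed universes can bounce without ghosts in $f(\mathcal G,\mathcal T^2)$ gravity, where $\mathcal G$ is the Gauss–Bonnet invariant and $\mathcal T^2=\mathcal T_{\alpha\beta}\mathcal T^{\alpha\beta}$. For any $f$ with a non-topological Gauss–Bonnet term, and with no symmetry assumed, a ghost-free bounce slice with non-negative effective energy density has positive Ricci curvature. If it is closed, it is a spherical space form. Conversely, on every spherical space form the model $f=\mathcal G+\alpha\mathcal G^2+2\lambda\mathcal T^2$ with $\alpha>0$ has geodesically complete bounces sourced by an ordinary fluid. Below an explicit density they are free of ghost and gradient instabilities at all times. A second model has such a bounce in closed form, with no superluminal mode. Flat and open Friedmann bounces are always unstable. Finally, stability at positive energy forces the total pressure to be negative, even without symmetry.

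**Keywords:** bouncing cosmology; Gauss–Bonnet gravity; energy-momentum squared gravity; stability; energy conditions.

## 1 Introduction

A cosmological bounce replaces the initial singularity by a smooth passage from contraction to expansion. To remove the singularity, the bounce must solve all the field equations and extend to a geodesically complete spacetime. To be usable, it must also be free of ghosts and gradient instabilities.

Modified gravity offers many candidates. Nojiri and Odintsov [1] added a function of $\mathcal G$ to the Einstein–Hilbert action. Katırcı and Kavuk [2] and Roshan and Shojai [3] added a function of $\mathcal T^2$, and the two ideas were combined in [4]. Yousaf, Bhatti, Aman and Sahoo [5] studied a flat bounce in the model $f=\mathcal G+\alpha\mathcal G^2+2\lambda\mathcal T^2$. They prescribed the Hubble parameter and the equation of state, and examined the energy conditions graphically. Their bounce violates the null energy condition, and its perturbations were not analysed.

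Related theories show several obstacles. Barbar, Awad and AlFiky [6] found that the flat $\mathcal T^2$ bounce lies on a branch disconnected from low densities. Sberna and Pani [7] excluded flat and open bounces in Einstein-scalar-Gauss–Bonnet gravity, and the closed bounce they constructed is unstable. No-go theorems for flat and open Horndeski cosmologies appear in [8, 9], where positive curvature is noted as a way out. In $f(\mathcal G)$ gravity, De Felice, Mota and Tsujikawa [10] found a gradient instability in the flat radiation and matter eras, and pathologies of spherical stars were found in [11]. These results all concern symmetric backgrounds. Reall [12] obtained the characteristic polynomial of Horndeski theories on arbitrary backgrounds, and we use the structure he found.

In this article we solve for the expansion history instead of prescribing it. The main result is a classification:

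> *A closed connected 3-manifold is the slice of a ghost-free $f(\mathcal G,\mathcal T^2)$ bounce with non-negative effective energy density if and only if it is a spherical space form. Each spherical space form carries a complete bounce of the model of [5] that is stable at all times, with a fluid obeying the null, weak, strong and dominant energy conditions.*

Here $f$ is non-degenerate in the sense of Sect. 2, and "stable" means free of ghost and gradient instabilities in the sense of Sect. 4. To our knowledge, both directions are new.

Sect. 2 gives the field equations. Sect. 3 constructs the bounces. Sect. 4 derives the stability conditions, proves the obstructions and verifies that the constructed solutions are stable. Sect. 5 discusses the results and their limits.

## 2 $f(\mathcal G,\mathcal T_{\alpha\beta}\mathcal T^{\alpha\beta})$ Formalism

We use signature $(-+++)$ and $8\pi G=1$, and take all fields and $f$ to be smooth. The action is
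$$\mathbb A=\int d^4x\sqrt{-g}\,\Big[\tfrac12\big(R+f(\mathcal G,\mathcal T^2)\big)+\mathcal L_m\Big].\tag{1}$$
Matter is a perfect fluid with velocity $u$, density $\rho$ and pressure $p(\rho)$, so $\mathcal T^2=\rho^2+3p^2$. Define
$$\phi=f_{\mathcal G},\qquad C_{\mu\nu}=g_{\mu\nu}-4\nabla_\mu\nabla_\nu\phi,\qquad \tilde R^{\mu\alpha\nu\beta}=\tfrac14\epsilon^{\mu\alpha\rho\sigma}\epsilon^{\nu\beta\gamma\delta}R_{\rho\sigma\gamma\delta}.$$
The double dual $\tilde R$ is divergence-free, its trace is the Einstein tensor, and $\tilde R^{\mu\alpha\nu\beta}R_{\mu\alpha\lambda\beta}=-\frac14\mathcal G\delta^\nu_\lambda$. The field equations and their divergence are
$$\tilde R^{\mu\alpha\nu\beta}C_{\alpha\beta}=S^{\mu\nu}\equiv(E+P)u^\mu u^\nu+Pg^{\mu\nu},\tag{2}$$
$$\nabla_\mu S^{\mu\nu}=-\tfrac12\mathcal G\nabla^\nu\phi .\tag{3}$$

The total density $E$ and total pressure $P$ are functions of $(\mathcal G,\rho)$. They depend on how the fluid is varied [13]. The customary prescription takes $\mathcal L_m=p$ and drops its second metric derivative, which gives
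$$P=p+\tfrac12(f-\mathcal Gf_{\mathcal G}),\qquad E+P=(\rho+p)\big[1+(\rho+3p)f_{\mathcal T^2}\big].\tag{4a}$$
Variation at fixed particle number gives
$$E=\rho-\tfrac12(f-\mathcal Gf_{\mathcal G}),\qquad E+P=(\rho+p)\big[1-(\rho+3pp')f_{\mathcal T^2}\big].\tag{4b}$$
Our theorems hold for both.

We assume that $f$ is **non-degenerate** along the solution: the gradient of $f_{\mathcal G}$ in the $(\mathcal G,\rho)$ plane does not vanish. This excludes the case in which the Gauss–Bonnet term is topological. It lets us use local coordinates $(\phi,\sigma)$ on that plane. When $f_{\mathcal{GG}}\ne0$ we take $\sigma=\rho$.

The model of [5] is
$$f=\mathcal G+\alpha\mathcal G^2+2\lambda\mathcal T^2,\qquad E=\bar\rho+\tfrac12\alpha\mathcal G^2,\qquad P=\bar p-\tfrac12\alpha\mathcal G^2 .\tag{5}$$
For $p=\omega\rho$ we have $\bar\rho=\rho+\lambda b_1\rho^2$ and $\bar p=\omega\rho+\lambda b_2\rho^2$, with constants $b_1,b_2$. For instance, (4a) gives $b_1=1+8\omega+3\omega^2$ and $b_2=1+3\omega^2$. Eqs. (14)–(15) of [5], written in the opposite signature, have this form with other constants $b_i$ and with $\alpha\to-\alpha$.

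For a Friedmann–Lemaître–Robertson–Walker (FLRW) metric with curvature $K\in\{0,\pm1\}$, put
$$X=\frac{\dot a^2+K}{a^2},\qquad Y=\frac{\ddot a}{a},\qquad G_T=1+4H\dot\phi,\qquad F_T=1+4\ddot\phi ,$$
where $H=\dot a/a$. Then $\mathcal G=24XY$, and $C=\mathrm{diag}(-F_T,G_T,G_T,G_T)$ in the comoving orthonormal frame. Eqs. (2) and (3) become
$$E=3XG_T,\qquad P=-XF_T-2YG_T,\qquad \dot E+3H(E+P)=\tfrac12\mathcal G\dot\phi .\tag{6}$$

Suppose $f_{\mathcal{GG}}\neq0$, $X\ne0$ and $\partial_\rho E|_\phi\ne0$. The last two equations of (6), together with $Y=\mathcal G/24X$, then form an ODE system for $(a,\dot a,\phi,\dot\phi,\rho)$ that is regular at $H=0$. Using $\dot X=2H(Y-X)$ and $\dot H=Y-H^2$, one finds that $Z=3XG_T-E$ obeys $\dot Z=-3HZ$. So the first equation of (6) need only be imposed initially.

## 3 Hubble Parameter and Bouncing Solutions

Consider the model (5) with $\alpha>0$, and set $H_*=(96\alpha)^{-1/6}$. Let $\rho_b>0$ be the density at the bounce. We assume that $\bar\rho$ and $\bar p$ vanish at $\rho=0$ and that
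$$0<\frac{d\bar p}{d\rho}\le\frac{d\bar\rho}{d\rho}\qquad\text{for }0\le\rho\le\rho_b .\tag{7}$$
This places the fluid on the branch connected to low densities.

For $p=\omega\rho$ with $0<\omega<1$, condition (7) holds whenever $|\lambda|\rho_b$ is small enough. For radiation under (4a) we have $\bar\rho=3\bar p=\rho+4\lambda\rho^2$. Then (7) holds for every $\rho_b$ if $\lambda\ge0$, and for $8|\lambda|\rho_b<1$ if $\lambda<0$.

**Theorem 1.** *For every $\rho_b$ satisfying (7), the model (5) has a $K=1$ solution on $-\infty<t<\infty$ that is even in $t$, with $\rho(0)=\rho_b$ and $\ddot a>0$ everywhere. It has bounded curvature, it is timelike and null geodesically complete, and $H\to\pm H_*$ as $t\to\pm\infty$. If $\bar\rho(\rho_b)\le\frac3{10}H_*^2$, it can be chosen so that at all times*
$$0.98\le\frac{\mathcal G}{24H_*^4}\le1.04,\qquad 0.9604\le\frac{X}{H_*^2}\le1.1816 .\tag{8}$$

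*Proof.* Rescale so that $H_*=1$. Put $z=\mathcal G/24$, $e=\bar\rho/3$ and $e_b=e(\rho_b)$. Then $\phi=1+z/2$, $E=3(z^2+e)$ and $P=\bar p-3z^2$. By (7), $0<\bar p\le3e$. The equations give
$$X(1+2H\dot z)=z^2+e,\qquad \ddot a=\frac{az}{X},\qquad \dot{\bar\rho}=-3H(\bar\rho+\bar p),\tag{9}$$
$$2\ddot z=\frac{3z^2-\bar p}{X}-\frac{2z(z^2+e)}{X^3}-1,\qquad \frac{d}{dt}X^2=4H(z-X^2).\tag{10}$$
Take the data
$$z(0)=z_0,\qquad \dot z(0)=\dot a(0)=0,\qquad \rho(0)=\rho_b,\qquad a(0)=(z_0^2+e_b)^{-1/2}.$$
They satisfy the constraint. By reversibility the solution is even, so we consider $t\ge0$.

*Barriers.* Whenever $\dot z=0$ we have $X=z^2+e$, and (10) gives
$$2X^2\ddot z=\Psi\equiv2z^4-2z+(e-\bar p)z^2-e(e+\bar p).$$
For $0<e\le e_b$,
$$2\big(z^4-z-e_bz^2-2e_b^2\big)\le\Psi\le2z^4-2z+ez^2-e^2\le\tfrac94z^4-2z .$$
Hence $\Psi<0$ at $z_-=0.96$, and $\Psi>0$ at any sufficiently large $z_+>1$.

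If $e_b\le0.1$ we may instead take $z_-=0.98$ and $z_+=1.04$. Indeed $2(0.98)^3-2+0.098<0$, and
$$1.04^4-1.04>0.1298>0.12816=0.1(1.04)^2+0.02 .$$

*Bounds.* While $z\in[z_-,z_+]$, we have $\ddot a>0$. Thus $H>0$ for $t>0$, and $0<e\le e_b$. By (10), $X^2$ decreases when it exceeds $z_+$ and increases when it is below $z_-$. Since $X(0)=z_0^2+e_b$ and $z_-<1<z_+$,
$$z_-^2\le X\le z_+^2+e_b .\tag{11}$$
So $H^2\le X$ and $\ddot z$ are bounded, and the solution continues for as long as $z$ stays in the interval.

*Shooting.* We use Ważewski's connectedness argument. Let $U_\pm$ be the set of $z_0\in[z_-,z_+]$ whose solution first leaves the interval through $z_\pm$.

If $z$ reaches $z_+$ from below, then $\dot z>0$ at that time. Otherwise $\dot z=0$ and $\ddot z>0$, and the point would be a strict local minimum. The same holds at $z_-$ with the signs reversed. Exits are therefore transversal, and they persist under small changes of $z_0$.

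For $z_0$ at or near $z_\pm$, we have $\pm\ddot z>0$ on a uniform initial time interval, so such $z_0$ lie in $U_\pm$. Thus $U_+$ and $U_-$ are disjoint, non-empty and relatively open. They cannot cover the connected set $[z_-,z_+]$, so some $z_0$ gives a solution that stays in the interval forever. Eq. (11) then gives (8).

*Completeness and limits.* The curvature components $X$ and $Y=z/X$ are bounded. Since $a\ge a(0)$, the affine parameter $\int a\,dt$ and the proper time $\int a(a^2+L^2)^{-1/2}dt$ diverge in both directions, where $L$ is the conserved momentum. Also $a\to\infty$, so $e\to0$.

Choose $t_j\to\infty$ with $z(t_j)\to\bar z=\limsup z$. By (9) and (10), the first three derivatives of $z$ are bounded. A subsequence of the translates $z(t_j+\cdot)$ therefore converges locally in $C^2$ to a function with a maximum at $0$. Hence $\dot z(t_j)\to0$, $X(t_j)\to\bar z^2$ and $\lim\ddot z(t_j)\le0$.

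Eq. (10) now gives $\bar z^4-\bar z\le0$, so $\bar z\le1$. In the same way $\liminf z\ge1$. Thus $z\to1$, then $X\to1$ by (10), and $H^2=X-a^{-2}\to1$. ∎

The model has no cosmological constant. For comparison, general relativity with $\Lambda=3H_*^2$ can bounce only if $\bar\rho+3\bar p\le6H_*^2$, whereas Theorem 1 has no such bound.

A non-minimal coupling gives a solution in closed form. Fix $H_*>0$, put $\mathcal G_*=24H_*^4$, and consider
$$f=F(\mathcal G+2\mathcal T^2)-2F'(\mathcal G_*)\mathcal T^2,\tag{12}$$
where
$$F(0)=0,\qquad \mathcal G_*F'(\mathcal G_*)-F(\mathcal G_*)=6H_*^2,\qquad 0<H_*^6F''(\mathcal G_*)<\tfrac1{192}.$$
These conditions can be met by $F(x)=\beta_2x^2+\beta_3x^3$.

**Proposition 2.** *For $p=\rho/3$, $K=1$ and $0<s<1$, the model (12) has the complete bouncing solution*
$$a^2=\frac{1+s\cosh2H_*t}{2H_*^2},\qquad \rho=\frac{3(1-s^2)}{4H_*^2a^4}.\tag{13}$$

*Proof.* Let $x=\mathcal G+2\mathcal T^2$, $\phi_*=F'(\mathcal G_*)$ and $U(\phi)=\frac12(xF'-F)$, where $\phi=F'(x)$. Then $f_{\mathcal T^2}=2(\phi-\phi_*)$. Both (4a) and (4b) give
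$$E=\rho+U(\phi)+O\big((\phi-\phi_*)\rho^2\big),\qquad P=\tfrac13\rho-U(\phi)+O\big((\phi-\phi_*)\rho^2\big).\tag{14}$$
The functions (13) are the classical closed radiation–$\Lambda$ universe, for which $X=H_*^2+\rho/3$ and $Y=H_*^2-\rho/3$. Therefore
$$\mathcal G=\mathcal G_*-\tfrac83\rho^2=\mathcal G_*-2\mathcal T^2 .$$
So $\phi=\phi_*$, $U=3H_*^2$ and $G_T=F_T=1$, and (6) holds. Completeness follows as in Theorem 1. ∎

All these solutions descend to any quotient $S^3/\Gamma$ by a finite group of isometries acting freely.

## 4 Stability and Energy Conditions

### 4.1 Conditions on an arbitrary background

Regard $(g,\phi,\sigma,u)$ as the unknowns, and add the equation $\mathcal G[g]=\mathcal G(\phi,\sigma)$. This equation and (2) are second order in $(g,\phi)$ and contain $(\sigma,u)$ undifferentiated. Eq. (3) is first order in all the unknowns. The principal symbol is therefore block diagonal.

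The fluid block is that of the Euler equations, with inertia $E+P$ and sound speed $c_m^2=\partial_\sigma P/\partial_\sigma E$ at fixed $\phi$.

For the gravitational block, let $h=\delta g$ and $\chi=\delta\phi$, replace $\partial$ by a covector $\xi$, and define
$$W^{\mu\nu}(\xi)=\tilde R^{\mu\alpha\nu\beta}\xi_\alpha\xi_\beta .$$
When contracted with a tensor antisymmetric in each index pair, $\delta R_{\rho\sigma\gamma\delta}$ may be replaced by $-2\xi_\rho\xi_\gamma h_{\sigma\delta}$. Hence the principal parts are
$$\delta(\tilde R^{\mu\alpha\nu\beta}C_{\alpha\beta})=-\tfrac12\epsilon^{\mu\alpha\rho\sigma}\epsilon^{\nu\beta\gamma\delta}C_{\alpha\beta}\xi_\rho\xi_\gamma h_{\sigma\delta}-4W^{\mu\nu}\chi,\qquad \delta\mathcal G=4W^{\mu\nu}h_{\mu\nu}.$$
Contract the first with $h_{\mu\nu}/4$ and add $-\chi/4$ times the second. This gives the two-derivative part $\mathcal B_\xi$ of the quadratic Lagrangian.

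The form $\mathcal B_\xi$ involves only the restrictions of $h$ and $C$ to the three-space $\ker\xi$. Take traces with the restriction $c$ of $C$, and let
$$\Delta(\xi)=\tfrac16\epsilon^{\mu\alpha\rho\sigma}\epsilon^{\nu\beta\gamma\delta}\xi_\rho\xi_\gamma C_{\mu\nu}C_{\alpha\beta}C_{\sigma\delta},$$
which is a positive multiple of $\det c$. For $\Delta\neq0$,
$$\mathcal B_\xi=\frac\Delta8\big[\mathrm{tr}\,h^2-(\mathrm{tr}\,h)^2\big]-2\chi\,\mathrm{tr}(Wh)=\frac\Delta8\big[\mathrm{tr}\,\hat h^2-(\mathrm{tr}\,\hat h)^2\big]+\frac{4Q}{\Delta}\chi^2 .\tag{15}$$
Here $\hat h=h-8\Delta^{-1}\chi\,\big(W-\frac12(\mathrm{tr}\,W)c\big)$ and
$$Q(\xi)=(\mathrm{tr}\,W)^2-2\,\mathrm{tr}\,W^2 .\tag{16}$$
The quadratic $\Delta$ and the quartic $Q$ correspond to the two factors of Reall's characteristic polynomial [12]. The field equations (2) supply one further relation:
$$\mathrm{tr}\,W(\xi)=S^{\mu\nu}\xi_\mu\xi_\nu .\tag{17}$$

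Let $\Sigma$ be a spacelike slice with unit conormal $n$. Then $\mathcal B_n$ is the kinetic form. When $c>0$, the first term of (15) is the DeWitt form of general relativity, whose single negative direction is removed by the Hamiltonian constraint. If $Q(n)<0$ there is a second negative direction, which is a ghost.

We call a solution **stable** at a point if the following conditions hold.

- **(A) No gravitational ghost:** $C$ is positive definite on $T\Sigma$, and $Q(n)>0$.
- **(B) No gradient instability:** for some timelike vector $V$ with $C(V,V)<0$, we have $Q(k)>0$ for all covectors $k\ne0$ with $k(V)=0$.
- **(C) Regular fluid:** $E+P>0$ and $c_m^2>0$.

In (B) we have $\Delta(k)<0$, so the condition says that the gradient terms in (15) have the sign opposite to the kinetic terms. On FLRW backgrounds these are the usual conditions, as Sect. 4.3 shows.

**Lemma 3.** *If $W(\xi)$ has real eigenvalues $\mu_1,\mu_2,\mu_3$ with respect to $c$, and $Q(\xi)>0$, then the $\mu_i$ are non-zero and have the same sign.*

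*Proof.* We have $Q=4\mu_1\mu_2-(\mu_1+\mu_2-\mu_3)^2$, so $\mu_1\mu_2>0$. The same holds for the other pairs. ∎

### 4.2 Obstructions without symmetry

By a bounce slice we mean a spacelike slice on which the expansion vanishes and changes from negative to positive. Only its vanishing is used below.

**Theorem 4.** *Let $\Sigma$ be a connected spacelike slice with zero mean curvature, in a solution of any non-degenerate $f(\mathcal G,\mathcal T^2)$ theory. Suppose that (A) holds on $\Sigma$ and that $S(n,n)\ge0$ at one point. Then $\Sigma$ has positive Ricci curvature. If $\Sigma$ is closed, it is diffeomorphic to a spherical space form. If it is complete and homogeneous, it is closed.*

*Proof.* Since $c>0$, the eigenvalues of $W(n)$ are real. By Lemma 3, $W(n)$ is definite at each point, and its sign is constant because $\Sigma$ is connected. By (17) this is the sign of $S(n,n)$, so $W(n)>0$.

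Let $e_1,e_2,e_3$ be any orthonormal frame of $\Sigma$. The definition of $\tilde R$ gives $W(n)^{33}=R_{1212}$, and cyclically. So every plane tangent to $\Sigma$ has positive spacetime sectional curvature. With extrinsic curvature $\mathcal K$, the Gauss equation gives
$$\mathrm{Ric}^\Sigma(e_1,e_1)=R_{1212}+R_{1313}+|\mathcal Ke_1|^2-(\mathrm{tr}\,\mathcal K)\,\mathcal K(e_1,e_1).$$
This is positive because $\mathrm{tr}\,\mathcal K=0$.

By Hamilton's theorem [14], a closed 3-manifold with positive Ricci curvature admits a metric of constant positive curvature. In the homogeneous case the Ricci curvature has a positive lower bound, and Myers' theorem [15] gives compactness. ∎

For the model (5) with $\alpha>0$ and a fluid obeying (7), the hypothesis $S(n,n)\geq0$ holds automatically. Theorem 4 then excludes ghost-free bounces on the torus, on hyperbolic manifolds and on $S^2\times S^1$, however inhomogeneous they are. It also excludes them in Kantowski–Sachs models and in all non-tilted Bianchi types other than IX.

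For an intrinsically flat slice no energy hypothesis is needed. In terms of the principal curvatures, $W(n)=\mathrm{diag}(\mathcal K_2\mathcal K_3,\mathcal K_1\mathcal K_3,\mathcal K_1\mathcal K_2)$. If $\mathrm{tr}\,\mathcal K=0$ and $\mathcal K\ne0$, this matrix is indefinite or has rank one, so $Q(n)<0$ whenever $c>0$. Any amount of shear thus gives a flat bounce a gravitational ghost.

The next result restricts what can follow a stable bounce.

**Theorem 5.** *At any point where (A) and (B) hold, $S(n,n)\geq0$ and $E+P\ge0$, the total pressure satisfies $P<0$.*

*Proof.* As in Theorem 4, $W(n)>0$. Let $k\ne0$ satisfy $k(V)=0$. The space $\ker k$ contains $V$ and the plane $\Lambda_k=\ker k\cap T\Sigma$, on which $C$ is positive. So $C$ is Lorentzian on $\ker k$. The $C$-orthogonal complement of $\Lambda_k$ in $\ker k$ is spanned by a vector $\tau$ with $C(\tau,\tau)<0$.

The vector $W^{\mu\nu}(k)n_\nu$ lies in $\ker k$. Let $b(k)$ be its $C$-orthogonal projection onto $\Lambda_k$. Restriction to $T\Sigma$ identifies the covectors annihilating $V$ with $T^*\Sigma$. On the unit sphere of that space, the planes $\Lambda_k$ form the tangent bundle. Thus $b$ is a continuous tangent vector field on $S^2$, and it vanishes at some $k$.

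Fix this $k$. On $\ker k$, the covectors $n$ and $C(\tau,\cdot)$ both annihilate $\Lambda_k$. So $C(\tau,\cdot)=\beta n$ there, with $\beta\neq0$. Since $b(k)=0$, the vector $\tau$ is an eigenvector of the $C$-self-adjoint map $W(k)C$. This map then preserves $\Lambda_k$, where $C>0$, so all three of its eigenvalues are real.

The eigenvalue $\mu$ belonging to $\tau$ satisfies
$$\mu\,C(\tau,\tau)=\beta^2\,W(k)(n,n)=\beta^2\,W(n)(k,k)>0 ,$$
by the symmetries of $\tilde R$. Hence $\mu<0$. By (B) and Lemma 3, all three eigenvalues are negative. Eq. (17) gives
$$(E+P)\,k(u)^2+P\,g^{\mu\nu}k_\mu k_\nu<0 .$$
The covector $k$ is spacelike, so $P<0$. ∎

In the model (5) with $\alpha>0$, stability therefore requires $\alpha\mathcal G^2>2\bar p$ at every point. The Gauss–Bonnet pressure must exceed the fluid pressure in magnitude, whatever the geometry.

### 4.3 Isotropic backgrounds

Let $\xi$ have frequency $\nu$ and wavenumber $k$ in the comoving frame. Then $\Delta=G_T^2(G_T\nu^2-F_Tk^2)$, and the eigenvalues of $W$ are
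$$\mu_1=\mu_2=G_T(X\nu^2-Yk^2),\qquad \mu_3=X(G_T\nu^2-F_Tk^2).$$
Since $Q=\mu_3(4\mu_1-\mu_3)$,
$$\frac Q\Delta=\frac{3X^2}{G_T}\big(\nu^2-c_S^2k^2\big),\qquad c_T^2=\frac{F_T}{G_T},\qquad 3c_S^2+c_T^2=4r,\qquad r\equiv\frac YX .\tag{18}$$
Here $c_T$ and $c_S$ are the tensor and scalar speeds. Conditions (A) and (B) reduce to $G_T>0$, $X\neq0$, $c_T^2>0$ and $c_S^2>0$.

By (6), the speeds are algebraic in the background:
$$c_T^2=-\frac{3P}{E}-2r,\qquad c_S^2=\frac PE+2r .\tag{19}$$
For $K=0$ and minimal coupling, this $c_S^2$ agrees with Eq. (24) of [10].

**Corollary 6.** *Let $f$ be non-degenerate. No energy condition is assumed.*

*(i) If $K\le0$ and $H$ passes from negative to positive values, then one of $E+P$, $c_T^2$, $c_S^2$ is negative on an open time interval.*

*(ii) If $K\ge0$, then $\ddot a>0$ wherever the solution is stable.*

*Proof.* (i) Let $t_0$ be a zero of $H$ with $H>0$ just after it. Then $G_T(t_0)=1$.

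For $K=0$, Eq. (6) gives
$$2G_T\dot H=H^2(G_T-F_T)-(E+P).$$
If $E+P\ge0$ just after $t_0$, then $\dot H\le\mathrm{const}\cdot H^2$ there. Grönwall's inequality gives $H\le0$, a contradiction.

For $K=-1$, we have $X<0\le Y$ at $t_0$, so $3c_S^2+c_T^2\le0$. Either one of the squared speeds is negative, or both vanish. In the latter case $F_T=Y=0$, and $E+P=3X<0$. Continuity gives the open interval.

(ii) Here $X>0$, and (18) gives $r>0$. ∎

Part (i) applies to every flat bouncing Hubble profile, including that of [5]. Part (ii) shows that a stable solution bounces at most once and never decelerates.

### 4.4 Stability of the constructed bounces

**Theorem 7.** *(i) If $\bar\rho(\rho_b)\le\frac3{10}H_*^2$, the solution of Theorem 1 satisfying (8) is stable at all times, with*
$$G_T>0.8,\qquad c_T^2>0.17,\qquad c_S^2>0.4,\qquad 0<c_m^2\le1 .$$

*(ii) For $\frac14<s<1$, the solution (13) is stable at all times, with*
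$$c_T^2=1,\qquad c_m^2=\tfrac13,\qquad \tfrac13(4s-1)\le c_S^2<1 .$$
*Moreover, all sufficiently close $K=1$ FLRW data give complete bounces that are stable at all times.*

*Proof.* Set $H_*=1$.

(i) By (8), $G_T=(z^2+e)/X\ge0.9604/1.1816>0.8$. Also $2r=2z/X^2$ satisfies
$$1.40<\frac{1.96}{1.1816^2}\le2r\le\frac{2.08}{0.9604^2}<2.26 .$$
Put $m=-3P/E=(3z^2-\bar p)/(z^2+e)$. Since $0<\bar p\le3e$ and $e\le0.1$,
$$2.43<3\,\frac{0.9604-0.1}{0.9604+0.1}\le m\le3 .$$
Eq. (19) gives $c_T^2=m-2r>0.17$ and $c_S^2=2r-m/3>0.4$. Condition (C) follows from (7), because $E+P=\bar\rho+\bar p$ and $c_m^2=d\bar p/d\bar\rho$.

(ii) Here $G_T=F_T=1$. The ratio $r=(3-\rho)/(3+\rho)$ lies in $[s,1)$ and equals $s$ at the bounce. Eqs. (18) and (14) give the stated speeds, and $E+P=\frac43\rho>0$.

For nearby data, use $\ln a$ as time in the expanding phase, and denote its derivative by a prime. The variables $(\phi,X,\rho,a^{-2})$ obey the autonomous system
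$$E=3X\big[1+4(X-a^{-2})\phi'\big],\qquad (X^2)'=\tfrac16\mathcal G-4X^2,$$
$$E'+3(E+P)=\tfrac12\mathcal G\phi',\qquad (a^{-2})'=-2a^{-2}.$$
The solution (13) tends to the fixed point $(\phi_*,1,0,0)$. Write $F_*''=F''(\mathcal G_*)$. The linearization there is
$$\delta\phi'=\delta\phi-\tfrac14\delta X+\tfrac1{12}\rho,\qquad \delta X'=\frac{\delta\phi}{12F_*''}-4\,\delta X,\qquad \rho'=-4\rho,\qquad (a^{-2})'=-2a^{-2}.$$
The $(\delta\phi,\delta X)$ block has trace $-3$ and determinant $1/(48F_*'')-4>0$. This is the de Sitter stability criterion of [16] in our normalization. The fixed point is therefore a sink.

Near the sink, $G_T$, $c_T^2$ and $c_S^2$ are close to $1$, while $(E+P)/\rho$ is close to $\frac43$ and $c_m^2$ is close to $\frac13$. Nearby solutions enter and remain in such a neighbourhood, by continuous dependence for the regular system of Sect. 2. The same holds toward the past, by time reversal. On the remaining compact time interval, the strict inequalities persist by continuity. Finally, $a$ is bounded below, which gives completeness. ∎

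Theorem 4 gives the "only if" part of the classification stated in Sect. 1. Theorems 1 and 7, applied on $S^3/\Gamma$, give the "if" part. In those solutions $0<p\le\rho$ for $0<\omega<1$, and $0<\bar p\le\bar\rho$. So both the physical fluid and the effective fluid obey the null, weak, strong and dominant energy conditions.

## 5 Discussions

We have studied bounces in $f(\mathcal G,\mathcal T^2)$ gravity through the full field equations and their principal symbol. The conclusions are as follows.

- The model $\mathcal G+\alpha\mathcal G^2+2\lambda\mathcal T^2$ with $\alpha>0$ has a complete closed bounce at every density on the regular fluid branch. It needs no exotic matter, no cosmological constant and no prescribed Hubble parameter. The bounce is stable at all times if the effective fluid density at the bounce is at most one tenth of the asymptotic density $3H_*^2$. We do not claim that this bound is optimal.

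- The spherical topology is necessary. For any non-degenerate $f$, a closed ghost-free bounce with non-negative effective energy density takes place on a spherical space form. Flat and open FLRW bounces are unstable without any energy hypothesis.

- In the quadratic model, the de Sitter limit is a saddle, since $H_*^6f_{\mathcal{GG}}=1/48$. Theorem 1 accordingly selects the initial value of $\mathcal G$, and we do not claim that its modes are subluminal. The model (12) improves on both points. Its exact solution has no superluminal mode, and complete stable bounces fill an open set of closed FLRW data.

- Stability here means the absence of ghost and gradient instabilities. We have not proved boundedness of long-wavelength inhomogeneous modes, or nonlinear stability.

- A stable bounce in this class cannot be followed by a stable radiation or matter era. Corollary 6 proves this for flat and closed FLRW universes, and Theorem 5 excludes positive total pressure without symmetry. This extends the instability of [10] to matter couplings, spatial curvature and inhomogeneous backgrounds. A realistic later history would require the Gauss–Bonnet dependence to become degenerate, or physics beyond the action (1).
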